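\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title[Monotonicity of the front velocity]{Monotonicity of the front velocity for the East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the front of the East model depends on the vacancy density $q$. Although the model is not attractive, its front velocity $v(q)$ is shown to be strictly increasing on $(0,1)$, and so is $v(q)/q$, at an explicit rate which is sharp as $q\to1$. We also obtain a finite-time comparison principle, valid in every dimension and for site-dependent parameters, which orders front positions and first passage times stochastically.
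\end{abstract}

\maketitle

\section{Introduction}\label{S1}
The East model is the Markov process $\eta(t)$ on $\{0,1\}^{\mathbb Z}$ with generator
\begin{equation}\label{gen}
\mathcal Lf(\eta)=\sum_{x\in\mathbb Z}(1-\eta_{x-1})\big[q\eta_x+p(1-\eta_x)\big]\big[f(\eta^x)-f(\eta)\big],
\end{equation}
where $q\in(0,1)$, $p=1-q$, and $\eta^x$ is $\eta$ with the value at $x$ flipped. A site $x$ is vacant if $\eta_x=0$ and occupied if $\eta_x=1$, and $q$ is called the vacancy density. Equivalently, every site carries a Poisson clock of rate one, and every ring comes with an independent coin showing $0$ with probability $q$ and $1$ otherwise. A ring at $x$ is \emph{legal} if $x-1$ is vacant, and at a legal ring $\eta_x$ takes the value of the coin.

The process \eqref{gen} was introduced in \cite{JE} to describe glassy relaxation, with small $q$ corresponding to low temperature. It is one of the basic kinetically constrained models; see \cite{AD,HT}. If $\eta(0)$ has a rightmost vacancy, then so does $\eta(t)$, and its position $X_t$ is called the front. Blondel \cite{B} proved a law of large numbers for $X_t$. In the almost sure form due to Ganguly, Lubetzky and Martinelli \cite{GLM}, it states that there is a constant $v(q)>0$ such that
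\begin{equation}\label{lln}
\lim_{t\to\infty}\frac{X_t}{t}=v(q)\quad\text{a.s.}
\end{equation}
for every such initial configuration. It is also proved in \cite{GLM} that on $\{1,\dots,n\}$, with a fixed vacancy at the origin, the model has cutoff at time $n/v(q)$.

One expects the front to move faster when vacancies are more abundant. For an attractive system this would follow from a monotone coupling \cite{Lig}. The East model is not attractive, because a vacancy allows its neighbour to be filled as well as emptied. This competition is visible in the formula $v(q)=q-pq^*$ of \cite{B}, where $q^*$ is the limiting probability that the site behind the front is vacant. The formula gives
\begin{equation}\label{trivial}
q-p\leq v(q)\leq q,
\end{equation}
but $q^*$ is not explicit, and as far as we know the monotonicity of $v(q)$ has remained open. Our first result settles it. Throughout, $\PP_q$ denotes the law of \eqref{gen} started from a single vacancy at the origin.

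\begin{theorem}\label{T1}
The velocity $v(q)$ is strictly increasing in $q\in(0,1)$. More precisely, let $0<q<q'<1$.
\begin{itemize}
\item[(i)] For all $t\geq0$ and $n\geq1$,
$$\PP_q(X_t\geq n)\leq\PP_{q'}(X_t\geq n)\quad\text{and}\quad \PP_q(X_{t/q}\geq n)\leq\PP_{q'}(X_{t/q'}\geq n);$$
\item[(ii)] $v(q)/q\leq v(q')/q'$.
\end{itemize}
\end{theorem}

The finite-time statement (i) can fail for other initial configurations, as Example \ref{E1} shows.

Theorem \ref{T1} is a case of a comparison principle on oriented graphs. Let $\Lambda$ be a countable set, and let each $x\in\Lambda$ have a set $N(x)\subset\Lambda$ of parents. We assume that every site has finitely many ancestors and is not one of them. Fix a set $F\subset\Lambda$ of free sites, and parameters
$$q_x\in(0,1),\qquad r_x>0,\qquad a_x\in[0,1],\qquad x\in\Lambda.$$
Initially the sites are independent, and $x$ is vacant with probability $a_x$. The clock at $x$ has rate $r_x$, and its coins show $0$ with probability $q_x$. A ring at $x$ is legal if $x\in F$ or if at least one parent of $x$ is vacant. Paths are taken right-continuous. Under $\PP_q$ the sites $x\leq0$ never change, so $\PP_q$ corresponds to
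\begin{equation}\label{line}
\Lambda=\{1,2,\dots\},\quad F=\{1\},\quad N(1)=\emptyset,\quad N(x)=\{x-1\}\ \text{ for }x\geq2,
\end{equation}
with $(q_x,r_x,a_x)=(q,1,0)$. For a countable set $Z\subset\Lambda\times[0,\infty)$, put
$$\mathcal O(Z):=\{\eta_x(s)=1\text{ for all }(x,s)\in Z\}.$$

\begin{theorem}\label{T2}
Let $\PP$ and $\PP'$ be the laws of two such processes with the same $\Lambda$, $N$ and $F$, and with parameters $(q_x,r_x,a_x)$ and $(q'_x,r'_x,a'_x)$. Suppose that for every $x\in\Lambda$,
\begin{equation}\label{hyp}
q_x\leq q'_x,\qquad q_xr_x\leq q'_xr'_x,\qquad a_x\leq a'_x\leq q'_x.
\end{equation}
Then $\PP(\mathcal O(Z))\geq\PP'(\mathcal O(Z))$ for every countable $Z\subset\Lambda\times[0,\infty)$.
\end{theorem}

Neither the orientation nor the bound $a'_x\leq q'_x$ can be dropped, and the conclusion cannot be strengthened to stochastic domination; see Sect. \ref{S3}.

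The $d$-dimensional East model \cite{CFM,CM} has $\Lambda=\mathbb Z_+^d$, $F=\{0\}$, $N(x)=\{x-e_1,\dots,x-e_d\}\cap\Lambda$ and $(q_x,r_x,a_x)=(q,1,0)$. Let $\tau^q_x$ be the first time at which $x$ is vacant. Couzini\'e and Martinelli \cite{CM} studied, as $q\to0$, the upper and lower velocities in a direction $\xi\in\mathbb R_+^d\setminus\{0\}$,
$$v_{\max}(q,\xi)=\limsup_{n\to\infty}\frac{n}{\EE\,\tau^q_{\lfloor n\xi\rfloor}},\qquad v_{\min}(q,\xi)=\liminf_{n\to\infty}\frac{n}{\EE\,\tau^q_{\lfloor n\xi\rfloor}}.$$

\begin{corollary}\label{C}
For every $d\geq1$ and $x\in\mathbb Z_+^d$, the variable $q\tau_x^q$ is stochastically non-increasing in $q$. Hence $v_{\max}(q,\xi)/q$ and $v_{\min}(q,\xi)/q$ are non-decreasing in $q$ for every $\xi$.
\end{corollary}

In one dimension, Theorem \ref{T1}(ii) can be made strict and quantitative. Set
$$\kappa(q):=\frac{q(1+2p)}{(1+3p+4p^2)^2},\qquad p=1-q.$$

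\begin{theorem}\label{T3}
The ratio $v(q)/q$ is strictly increasing in $q\in(0,1)$. Moreover:
\begin{itemize}
\item[(i)] For $0<q<q'<1$,
\begin{equation}\label{rate}
\frac{q}{v(q)}-\frac{q'}{v(q')}\geq\int_q^{q'}\kappa(s)\,\dd s;
\end{equation}
\item[(ii)] The quotient of the two sides of \eqref{rate} tends to $1$ when first $q'\to1$ and then $q\to1$.
\end{itemize}
\end{theorem}

Together with the cutoff theorem of \cite{GLM}, Theorem \ref{T3} says that lowering the vacancy density from $q'$ to $q$ multiplies the mixing time on a long interval by more than $q'/q$. Our arguments do not cover the Fredrickson--Andersen one-spin facilitated model, whose front was studied in \cite{BDT}, since its constraint is not oriented.

The proofs advance in space rather than in time. We integrate out the whole history of one site at a time, and observe that this preserves the positive mixtures of the events $\mathcal O(Z)$. Ordering random sets by their avoidance probabilities is a familiar device for point processes \cite{BY}. The step from one site to the next is a form of duality, and algebraic dualities for one-spin facilitated dynamics are known \cite{JMS,SL}. What we need from the present form is that it can be applied separately at each site.

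Theorems \ref{T1} and \ref{T2} and Corollary \ref{C} are established in Sect. \ref{S2}. Sect. \ref{S3} contains three examples which mark the limits of these results, and Theorem \ref{T3} is proved in Sect. \ref{S4}.

\section{Monotonicity of $v(q)$}\label{S2}
We begin with a single site whose constraint is prescribed, and then proceed by induction on the number of sites.

\subsection{The case of one site}
Let $A\subset[0,\infty)$ be a Borel set. Consider one site with parameters $(q,r,a)$ whose rings are legal exactly when they fall in $A$. For a finite set $Z\subset[0,\infty)$, denote by $\Phi_{q,r,a}(A,Z)$ the probability that the site is occupied at all times in $Z$.

After a period whose intersection with $A$ has Lebesgue measure $\ell$, a site which was vacant with probability $a$ is vacant with probability
$$u_{q,r,a}(\ell)=q-(q-a)e^{-r\ell}.$$
Write a nonempty $Z$ as $\{z_1<\dots<z_k\}$, and put $z_0=0$ and $\ell_i=|A\cap(z_{i-1},z_i)|$. The Markov property gives
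\begin{equation}\label{product}
\Phi_{q,r,a}(A,Z)=\big[1-u_{q,r,a}(\ell_1)\big]\prod_{i=2}^k\big[1-u_{q,r,0}(\ell_i)\big].
\end{equation}
We need two properties of this expression.

\begin{lemma}\label{L1}
Let $Z\subset[0,\infty)$ be finite and nonempty.
\begin{itemize}
\item[(i)] If $q\leq q'$, $qr\leq q'r'$ and $a\leq a'\leq q'$, then $\Phi_{q,r,a}(A,Z)\geq\Phi_{q',r',a'}(A,Z)$ for every Borel set $A$.
\item[(ii)] Let $a\leq q$. Select the intervals $(z_{i-1},z_i)$ independently, the first with probability $(q-a)/(1-a)$ and each of the others with probability $q$. Let $Z^*$ be a Poisson process of rate $r$ on the union of the selected intervals. Then, for every Borel set $A$,
\begin{equation}\label{avoid}
\Phi_{q,r,a}(A,Z)=(1-a)\,\mathrm{Prob}(A\cap Z^*=\emptyset).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=u_{q,r,a}$ and $w=u_{q',r',a'}$. Since $a'\leq q'$, we have $0\leq w\leq q'$, and therefore
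$$\dot w=q'r'\Big(1-\frac{w}{q'}\Big)\geq qr\Big(1-\frac{w}{q'}\Big)\geq qr\Big(1-\frac wq\Big)=r(q-w).$$
As $\dot u=r(q-u)$, the function $e^{r\ell}(w-u)$ is non-decreasing. Its value at $0$ is $a'-a\geq0$, so $u\leq w$. This applies in particular when $a=a'=0$. Comparing the factors in \eqref{product} one by one proves (i).

For (ii), let $b_1=(q-a)/(1-a)$ and $b_i=q$ for $i\geq2$. All these numbers lie in $[0,1]$, and \eqref{product} reads
$$\Phi_{q,r,a}(A,Z)=(1-a)\prod_{i=1}^k\big[1-b_i+b_ie^{-r\ell_i}\big].$$
The $i$-th factor is the probability that $Z^*$ has no point in $A\cap(z_{i-1},z_i)$. These events are independent, which gives \eqref{avoid}.
\end{proof}

The random set $Z^*$ is almost surely finite, and its law does not depend on $A$. This is what allows \eqref{avoid} to be iterated.

\subsection{The case of an oriented graph}
Denote by $V_x=\{s\geq0:\eta_x(s)=0\}$ the set of times at which $x$ is vacant. Rings at $x$ are legal on the set
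$$A_x=\begin{cases}[0,\infty),&x\in F,\\ \bigcup_{y\in N(x)}V_y,&x\notin F.\end{cases}$$

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By monotone convergence we may take $Z$ finite. The event $\mathcal O(Z)$ involves only the sites appearing in $Z$ and their ancestors, so we may also take $\Lambda$ finite. We prove the inequality for all finite $Z$ simultaneously, by induction on $|\Lambda|$. It is trivial if $\Lambda=\emptyset$.

Since the graph has no directed cycle, some $x\in\Lambda$ is not a parent of any site. The process on $\Lambda\setminus\{x\}$ is then a process of the same type, and it is independent of the clock, the coins and the initial value at $x$. Put
$$Z_x=\{s:(x,s)\in Z\},\qquad \widetilde Z=\{(y,s)\in Z:y\neq x\}.$$
If $Z_x=\emptyset$, the induction hypothesis applies directly, so let $Z_x\neq\emptyset$. Write $\Phi$ and $\Phi'$ for the function \eqref{product} with the unprimed and the primed parameters at $x$. Conditioning on the paths of all other sites and using Lemma \ref{L1}(i), we get
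\begin{equation}\label{first}
\PP(\mathcal O(Z))=\EE\big[\mathbf 1_{\mathcal O(\widetilde Z)}\Phi(A_x,Z_x)\big]\geq\EE\big[\mathbf 1_{\mathcal O(\widetilde Z)}\Phi'(A_x,Z_x)\big].
\end{equation}
The same conditioning gives $\PP'(\mathcal O(Z))=\EE'\big[\mathbf 1_{\mathcal O(\widetilde Z)}\Phi'(A_x,Z_x)\big]$. Thus it is enough to show that
\begin{equation}\label{second}
\EE\big[\mathbf 1_{\mathcal O(\widetilde Z)}\Phi'(A_x,Z_x)\big]\geq\EE'\big[\mathbf 1_{\mathcal O(\widetilde Z)}\Phi'(A_x,Z_x)\big].
\end{equation}

\smallskip
\noindent{\bf Case 1: $x\in F$.} Here $\Phi'(A_x,Z_x)$ is a nonnegative constant, and \eqref{second} is the induction hypothesis for $\widetilde Z$.

\smallskip
\noindent{\bf Case 2: $x\notin F$.} As $a'_x\leq q'_x$, Lemma \ref{L1}(ii) provides a random set $Z^*$ associated with $Z_x$ and the primed parameters. Take it independent of both processes, and write $\mathrm E^*$ for the average over it. The set $A_x$ misses $Z^*$ exactly when every parent of $x$ is occupied at all times in $Z^*$. Hence, by \eqref{avoid} and Fubini's theorem,
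$$\EE\big[\mathbf 1_{\mathcal O(\widetilde Z)}\Phi'(A_x,Z_x)\big]=(1-a'_x)\,\mathrm E^*\Big[\PP\Big(\mathcal O\big(\widetilde Z\cup(N(x)\times Z^*)\big)\Big)\Big].$$
The same identity holds with $\EE'$ and $\PP'$, and with the same $Z^*$. For almost every $Z^*$, the set $\widetilde Z\cup(N(x)\times Z^*)$ is a finite subset of $(\Lambda\setminus\{x\})\times[0,\infty)$. Applying the induction hypothesis to it and averaging gives \eqref{second}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Work on the graph \eqref{line} and let $\theta=q/q'$. Condition \eqref{hyp} holds for the unprimed parameters $(q,1,0)$ and for either of the primed parameters $(q',1,0)$ and $(q',\theta,0)$. The process with parameters $(q',\theta,0)$ has the law of $(\eta(\theta t))_{t\geq0}$ under $\PP_{q'}$. Since
$$\{X_t<n\}=\mathcal O\big(\{n,n+1,\dots\}\times\{t\}\big),$$
Theorem \ref{T2} shows that $\PP_q(X_t\geq n)$ is at most $\PP_{q'}(X_t\geq n)$ and at most $\PP_{q'}(X_{\theta t}\geq n)$. Replacing $t$ by $t/q$ in the second bound gives (i).

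By \eqref{lln}, $X_{t/q}/t$ tends to $v(q)/q$ under $\PP_q$, and $X_{t/q'}/t$ tends to $v(q')/q'$ under $\PP_{q'}$. So (i) implies (ii). Finally $v(q)\leq\theta v(q')<v(q')$, because $v(q')>0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
The paths are right-continuous step functions, so $\{\tau_x>t\}=\mathcal O(Z)$ with $Z=\{x\}\times\big(([0,t]\cap\mathbb Q)\cup\{t\}\big)$. Comparing the parameters $(q,1,0)$ and $(q',q/q',0)$ as above, we find that $\tau_x^q$ stochastically dominates $(q'/q)\tau_x^{q'}$. Taking expectations gives the statement on velocities.
\end{proof}

\section{Non-monotonicity beyond the comparison principle}\label{S3}
The first two examples below each violate one hypothesis of Theorem \ref{T2}. The third satisfies all of them, and concerns an event which is not of the form $\mathcal O(Z)$.

\begin{example}[Failure of Theorems \ref{T1}(i) and \ref{T2} when $a'_x>q'_x$]\label{E1}
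Start the process \eqref{gen} with vacancies at $0$ and $2$ only. For $X_t<2$ to occur, site $1$ must first be emptied, which happens at rate $q$, and site $2$ must then be filled, which happens at rate $p$. Every other way needs at least three flips. Hence
$$\mathrm{Prob}(X_t<2)=\tfrac12q(1-q)t^2+O(t^3)\quad\text{as }t\to0.$$
If $q<q'\leq\frac12$ and $t$ is small, the front is more likely to have retreated at density $q'$ than at density $q$.
\end{example}

\begin{example}[Failure of Theorem \ref{T2} without orientation]\label{E2}
Let $\Lambda=\{1,2\}$, $F=\emptyset$, $N(1)=\{2\}$ and $N(2)=\{1\}$, with $q_x=q$ and $r_x=1$. This is the Fredrickson--Andersen model on an edge. Take $a_1=a\in(0,\frac12)$ and $a_2=0$. The fully occupied state is frozen, and counting flips as in Example \ref{E1} yields
$$\mathrm{Prob}(\eta_1(t)=1)=1-a+\tfrac12aq(1-q)t^2+O(t^3).$$
For $a\leq q<q'\leq\frac12$ condition \eqref{hyp} holds, but the inequality of Theorem \ref{T2} is reversed for small $t>0$.
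\end{example}

\begin{example}[Failure of stochastic domination under \eqref{hyp}]\label{E3}
Take the first two sites of \eqref{line}, with parameters $(q,r,q)$ at site $1$ and $(q,1,0)$ at site $2$. Fix $t>0$ and let $\ell=|V_1\cap[0,t]|$. Then
$$\mathrm{Prob}(\eta_1(t)=\eta_2(t)=0)=q^2\,\EE\big[1-e^{-\ell}\,\big|\,\eta_1(t)=0\big].$$
Site $1$ is stationary and reversible. Hence, as $q\to0$, the conditional law of $\ell$ converges to that of $\min\{E,t\}$, where $E$ is exponential with rate $r$. It follows that
$$\lim_{q\to0}q^{-2}\,\mathrm{Prob}(\eta_1(t)=\eta_2(t)=0)=\int_0^te^{-(1+r)s}\,\dd s,$$
which is strictly decreasing in $r$. Replacing $r$ by $r'>r$ respects \eqref{hyp}, yet for small $q$ it makes two simultaneous vacancies less likely.
\end{example}

\section{Strict monotonicity of $v(q)/q$}\label{S4}
To prove Theorem \ref{T3}, we change the parameters one site at a time and show that each change saves a fixed amount of expected passage time.

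All processes in this section live on the graph \eqref{line} and have $a_x=0$. We set $V_0=[0,\infty)$. Let $T_n$ be the time of the first legal ring at $n$, and let $\tau_n$ be the first time at which $n$ is vacant. Then
\begin{equation}\label{sandwich}
\tau_{n-1}\leq T_n\leq\tau_n,\qquad n\geq2.
\end{equation}

\begin{lemma}\label{L2}
We have $\lim_{n\to\infty}\EE_qT_n/n=1/v(q)$ and $\liminf_{n\to\infty}\EE_q\tau_n/n\geq1/v(q)$.
\end{lemma}

\begin{proof}
The front moves by unit steps, so $\tau_n$ is its hitting time of $n$. By \eqref{lln} and \eqref{sandwich}, both $\tau_n/n$ and $T_n/n$ tend to $1/v(q)$ almost surely. Fatou's lemma gives the second claim. For the first, it remains to check that $T_n/n$ is uniformly integrable.

The process on $\{1,\dots,n\}$ is reversible for the product measure $\pi$ with vacancy density $q$. By \cite{AD}, its spectral gap is at least some $\gamma=\gamma(q)>0$ independent of $n$. The function $f=(\eta_n-p)/q$ has mean $0$ and variance $p/q$ under $\pi$, and the initial configuration has mass $p^n$. Since the coins at $n$ are independent of the times of its legal rings,
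$$\PP_q(T_n>t)=\EE_qf(\eta(t))\leq p^{-n/2}(p/q)^{1/2}e^{-\gamma t}.$$
Thus $T_n/n$ has exponential tails uniformly in $n$.
\end{proof}

The next lemma splits the passage time at a site $x$. The sites to the right of $x$ are represented by a second East process, run backwards in time. Let $\widehat\eta$ be an independent process with law $\PP_q$. Let $Y_m$ be the set of times of its legal rings at site $m$, and put
$$Z_m^t:=\{t-y:\ y\in Y_m,\ y\leq t\}.$$

\begin{lemma}\label{L3}
Let $1\leq x<n$, and suppose that $(q_y,r_y)=(q,1)$ for $x<y\leq n$. Then for all $t\geq0$,
\begin{equation}\label{split}
\PP(T_n>t)=\PP\big(V_x\cap Z^t_{n-x}=\emptyset\big)=\EE\,\Phi_{q_x,r_x,0}\big(V_{x-1},Z^t_{n-x}\big).
\end{equation}
\end{lemma}

\begin{proof}
The second equality follows by conditioning on $V_{x-1}$ and $\widehat\eta$. We prove the first by downward induction on $x$.

The event $T_n>t$ means that $V_{n-1}$ contains no ring of the clock at $n$ up to time $t$. These rings form a Poisson process of rate one on $[0,t]$, independent of $V_{n-1}$, and so does $Z_1^t$. This settles $x=n-1$.

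Now assume \eqref{split} at a site $x\geq2$ with $(q_x,r_x)=(q,1)$, and put $m=n-x$. Site $m$ of $\widehat\eta$ is occupied before the first point of $Y_m$. Given $Y_m$, it is vacant on each interval between consecutive points of $Y_m$ with probability $q$, independently. The set $Y_{m+1}$ is a Poisson process of rate one on these vacant intervals. After reflection about $t$, this says that the conditional law of $Z_{m+1}^t$ given $Y_m$ is that of $(Z_m^t)^*$ in Lemma \ref{L1}(ii), with parameters $(q,1,0)$. If $Z^t_m$ is empty, then so is $Z^t_{m+1}$. By \eqref{avoid}, the last term of \eqref{split} therefore equals $\PP(V_{x-1}\cap Z^t_{m+1}=\emptyset)$, which is the first equality at $x-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Fix $q<q'$ and $n\geq4$. Let $\theta=q/q'$ and $p=1-q$, and write
$$\Phi=\Phi_{q,1,0},\qquad\Phi'=\Phi_{q',\theta,0}.$$
By Lemma \ref{L1}(i), $\Phi\geq\Phi'$. For $0\leq k\leq n-1$, let $M_k$ be the mean of $T_n$ when $(q_y,r_y)=(q',\theta)$ for $y\leq k$ and $(q_y,r_y)=(q,1)$ for $y>k$. From \eqref{sandwich} and a change of time,
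\begin{equation}\label{ends}
M_0=\EE_qT_n<\infty,\qquad M_{n-1}\geq\theta^{-1}\EE_{q'}\tau_{n-1}.
\end{equation}
The systems with $k=x-1$ and $k=x$ differ only at $x$, so $V_{x-1}$ has the same law in both. Lemma \ref{L3} gives, for $1\leq x\leq n-1$,
\begin{equation}\label{gain}
M_{x-1}-M_x=\EE\int_0^\infty(\Phi-\Phi')\big(V_{x-1},Z^t_{n-x}\big)\,\dd t\geq0.
\end{equation}
We claim that
\begin{equation}\label{claim}
M_{x-1}-M_x\geq(1-\theta)\kappa(q),\qquad 2\leq x\leq n-2.
\end{equation}

Put $m=n-x\geq2$, $S=\inf V_{x-1}$ and $\widehat S=\min Y_m$. These are almost surely finite stopping times of $\eta$ and $\widehat\eta$ respectively. In \eqref{gain} we keep only the times $t=S+\widehat S+s$ with $s>0$. For such $t$, the largest point of $Z_m^t$ is $S+s$. Consider the events
\begin{align*}
E_s&=\{\text{no ring of $\eta$ at $x-1$ during $(S,S+s]$ has coin $1$}\},\\
\widehat E_s&=\{\text{no ring of $\widehat\eta$ at $m-1$ during $(\widehat S,\widehat S+s]$ has coin $1$}\},
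\end{align*}
and let $\Pi_s$ be the set of points $\widehat S+s-y$, where $y$ runs over all rings of $\widehat\eta$ at $m$ during $(\widehat S,\widehat S+s]$. By the strong Markov property, $E_s$, $\widehat E_s$ and $\Pi_s$ are independent, $\Pi_s$ is a Poisson process of rate one on $[0,s]$, and
$$\PP(E_s)=e^{-\theta(1-q')s}\geq e^{-ps},\qquad\PP(\widehat E_s)=e^{-ps}.$$

On $E_s$ we have $V_{x-1}\cap[0,S+s]=[S,S+s]$. Site $m-1$ of $\widehat\eta$ is vacant at time $\widehat S$, and on $\widehat E_s$ it stays so until $\widehat S+s$. All rings at $m$ in this period are then legal, so
$$Z^t_m\cap[S,S+s]=S+\big(\Pi_s\cup\{s\}\big).$$
The points of $Z_m^t$ before $S$ contribute factors equal to $1$ in \eqref{product}. Since $\Phi\geq\Phi'$, we may discard the complement of $E_s\cap\widehat E_s$ and obtain
\begin{equation}\label{window}
M_{x-1}-M_x\geq\int_0^\infty e^{-2ps}\,\EE(\Phi-\Phi')\big([0,s],\Pi_s\cup\{s\}\big)\,\dd s.
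\end{equation}

This integral can be computed. Under either set of parameters, an unconstrained site jumps from $1$ to $0$ at rate $q=\theta q'$. It jumps from $0$ to $1$ at a rate $\delta$, where $\delta=p$ for $\Phi$ and $\delta=\theta-q$ for $\Phi'$. Requiring it to be occupied at all points of $\Pi_s$ amounts to killing it at rate one in state $0$. Let $g(\delta)$ be the Laplace transform at $2p$ of the probability that the killed chain is in state $1$ at time $s$, when started from $1$. Let $h(\delta)$ be the same quantity for the chain started from $0$. The backward equations are
$$(2p+q)g-qh=1,\qquad(2p+1+\delta)h=\delta g.$$
Solving them, we find
$$g(\delta)=\frac{1+2p+\delta}{2p(1+2p+\delta)+q(1+2p)},\qquad
\frac{\dd g}{\dd\delta}=\frac{q(1+2p)}{\big[2p(1+2p+\delta)+q(1+2p)\big]^2}.$$
The derivative decreases in $\delta$ and equals $\kappa(q)$ at $\delta=p$. The right side of \eqref{window} is $g(p)-g(\theta-q)$, and $p-(\theta-q)=1-\theta$. This proves \eqref{claim}.

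Summing \eqref{gain} and \eqref{claim} over $x$ and using \eqref{ends}, we arrive at
$$\EE_qT_n\geq\theta^{-1}\EE_{q'}\tau_{n-1}+(n-3)(1-\theta)\kappa(q).$$
Multiply by $q/n$ and let $n\to\infty$. By Lemma \ref{L2},
$$\frac{q}{v(q)}-\frac{q'}{v(q')}\geq\frac{q}{q'}\,(q'-q)\,\kappa(q)\qquad\text{for all }0<q<q'<1.$$
We apply this to consecutive points of a partition of $[q,q']$ and add. The left sides telescope, while the sum of the right sides tends to $\int_q^{q'}\kappa$ as the mesh tends to zero. Part (i) follows, and with it the strict monotonicity of $v(q)/q$.

For Part (ii), note that $q'/v(q')\to1$ as $q'\to1$ by \eqref{trivial}. Hence \eqref{rate} and \eqref{trivial} give, for $q>\frac12$,
$$\int_q^1\kappa(s)\,\dd s\leq\frac{q}{v(q)}-1\leq\frac{p}{1-2p}.$$
Since $\kappa(s)\to1$ as $s\to1$, both bounds are asymptotic to $p$ as $q\to1$.
\end{proof}

\end{document}
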